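\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Two-Bridge Links with Rational or Ruled\\ Canonical Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all hyperbolic two-component two-bridge links for which the
canonical component of the $SL_2(\C)$ character variety is a rational surface,
and all those for which it is a ruled surface.
\end{abstract}

\section{Introduction}

A cusped hyperbolic $3$-manifold has a distinguished component $X_0$ in its
$SL_2(\C)$ character variety, the canonical component, which passes through a
lift of the holonomy \cite{CS,Th}. For the complement of a two-component link
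$X_0$ is a surface, and one would like to know where it sits in the
classification of surfaces.

Landes \cite{La} showed that for the Whitehead link $X_0$ is rational, and that
a natural smooth model of it is $\PP^2$ blown up ten times. Harada \cite{Ha}
proved rationality for the other two arithmetic two-bridge links. The most
general result we know of is due to Petersen and Tran \cite{PT}. For every
hyperbolic double twist link they showed that $X_0$ is \emph{ruled}, that is,
birational to $C\times\PP^1$ for a curve $C$, and they computed the genus of $C$.
Smooth models in two rational subfamilies are described in \cite{PT,TY}.

The number of blow-ups depends on a choice of compactification, while the
birational type does not. We decide rationality and ruledness for every
two-bridge link. Write $L[k,l]$ and $L[k,j,l]$ for the two-bridge links
$\mathfrak b(p,q)$ with
\[
\frac pq=k+\frac1l\qquad\text{and}\qquad \frac pq=k+\cfrac1{j+\cfrac1l}.
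\]
The Whitehead link is $L[3,-3]$. In the next two theorems $k$ and $l$ are odd,
$k\ge3$, $|l|\ge3$, and $j$ is even and nonzero. Links are taken up to mirror
image.

\begin{thm}\label{thm:rational}
The canonical component of a hyperbolic two-component two-bridge link is a
rational surface if and only if the link is one of
\[
L[3,l],\qquad L[k,-k],\qquad L[3,j,3],\qquad L[k,\pm2,k],\qquad L[k,\pm4,k].
\]
\end{thm}

This is the genus zero case of the following.

\begin{thm}\label{thm:ruled}
The canonical component of a hyperbolic two-component two-bridge link $L$ is
ruled if and only if $L$ is some $L[k,l]$ or some $L[k,j,k]$. It is then
birational to $C\times\PP^1$, where $C$ has genus
\[
\begin{cases}
0 & \text{for } L[k,-k],\\[2pt]
\frac14(k-3)(|l|-3) & \text{for } L[k,l],\ l\ne-k,\\[2pt]
\frac12(k-3)\bigl(\lceil |j|/4\rceil-1\bigr) & \text{for } L[k,j,k].
\end{cases}
\]
For every other $L$ the canonical component has nonnegative Kodaira dimension.
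\end{thm}

The links $L[k,l]$ are the double twist links. That their canonical components
are ruled, with the stated genus, is the theorem of Petersen and Tran. The link
$L[3,-2,3]$ is one of Harada's. What is new is the rest of the family
$L[k,j,k]$ and, above all, the fact that there are no further examples.

For a general two-bridge link we know neither how the defining polynomial of the
character variety factors nor how singular $X_0$ is. The proof avoids both
questions. The surface $X_0$ carries two commuting involutions, and each fixes a
curve of positive genus. If $X_0$ is ruled, these curves give two sections of a
ruling of the quotient surface, and the sections meet at many dihedral
characters. The difference between the values of a trace function on the two
sections then has too many zeros, unless the link is on the list. The use of
fixed curves to study involutions of rational surfaces is classical; see
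\cite{BB}. Our trace calculus is a variant of the Markoff maps of Bowditch
\cite{Bo} and Maloni, Palesi and Tan \cite{MPT}. Such recursions are applied to
two-bridge links in \cite{LS,Ch}.

Landes also computed the character varieties of the $1/n$ fillings
$M_{br}(1/n)$ of the Borromean rings for $n\le4$, but did not identify their
canonical components for $n\ge2$. These manifolds are the complements of the
twisted Whitehead links $\mathfrak b(4e,2e-1)$ with $e=2n$. Tran \cite{Tr} found
equations for all $e$ and posed the problem of understanding the canonical
components. They are rational for $e=2,3$ by \cite{La,Ha}.

\begin{thm}\label{thm:elliptic}
For $e\ge4$ the canonical component of $\mathfrak b(4e,2e-1)$ is birational to
a minimal elliptic surface over $\PP^1$ of Kodaira dimension $1$, irregularity
$0$ and geometric genus $\lfloor e/2\rfloor-1$. It has exactly one multiple
fiber, of multiplicity $2$. In particular, for $n\ge2$ the canonical component
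of $M_{br}(1/n)$ is properly elliptic with $p_g=n-1$.
\end{thm}

We do not determine the exact Kodaira dimension of the remaining non-ruled
canonical components.

Section \ref{sec:prelim} sets up the trace functions, and Section \ref{sec:ag}
collects the algebraic geometry. Theorems \ref{thm:rational} and
\ref{thm:ruled} are proved in Section \ref{sec:main}, and Theorem
\ref{thm:elliptic} in Section \ref{sec:twisted}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Character variety}

Let $L=\mathfrak b(p,q)$ be hyperbolic with $p$ even. Up to mirror image we may
assume $1<q<p/2$. A bridge sphere cuts $L$ into two trivial tangles. The link
group is generated by meridians $\mu_1,\mu_2$ of the two strands of the upper
tangle, and the functions
\[
x=\tr\mu_1,\qquad y=\tr\mu_2,\qquad z=\tr\mu_1\mu_2
\]
embed the character variety in $\C^3$. For $\eps=\pm1$ put
\[
P_\eps=(x-\eps y)^2,\qquad \Delta=4-x^2-y^2-z^2+xyz .
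\]
A character is reducible exactly when $\Delta=0$.

Let $\chi_0$ be the character of the lift of the holonomy with $x=y=2$. We use
the following consequences of Thurston's Dehn surgery theory \cite{Th,NZ}. The
point $\chi_0$ lies on a unique component $X_0$. This component is a surface,
and $x,y$ are local coordinates on it at $\chi_0$. The trace of a nontrivial
peripheral element is nonconstant on $X_0$. The other lifts differ from $\chi_0$
by signs and lie on isomorphic components.

\subsection{Traces on the bridge sphere}

We identify a slope in $\mathbb Q\cup\{\infty\}$ with its vector (numerator,
denominator), up to sign. A Farey edge $\{t,t'\}$ then lies in two triangles,
with third vertices $t+t'$ and $t-t'$. Call a slope \emph{even} or \emph{odd}
according to the parity of its numerator, and call an edge \emph{odd} if both
its ends are odd. Each triangle has exactly one even vertex.

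Adjoin to $\C[P_+,P_-,z]$ an element $W_1$ with $W_1^2=\Delta$. Define $W_t$
for all slopes $t$ by $W_\infty=0$, $W_0=z$ and
\begin{equation}\label{eq:rec}
W_{t+t'}+W_{t-t'}=
\begin{cases}
W_tW_{t'}+xy & \text{if the edge $\{t,t'\}$ is odd},\\
W_tW_{t'} & \text{otherwise}.
\end{cases}
\end{equation}
Then $W_t$ lies in $\C[P_+,P_-,z]$ for even $t$, and in $W_1\C[P_+,P_-,z]$ for
odd $t$. If a triangle has values $U,V$ at its odd vertices and $Z$ at its even
vertex, then
\[
U^2+V^2+Z^2-UVZ-xyZ+x^2+y^2-4=0 .
\]
Indeed this holds on $\{\infty,0,1\}$, and \eqref{eq:rec} exchanges the two
roots of the equation in one of its variables. So the values $Z,Z'$ on the two
sides of an odd edge with values $U,V$ satisfy
\begin{equation}\label{eq:vieta}
Z+Z'=UV+xy,\qquad ZZ'=U^2+V^2+x^2+y^2-4 .
\end{equation}

Essential simple loops on the four-punctured bridge sphere are indexed by
slopes. The loops of slopes $\infty$ and $q/p$ bound discs in the two tangle
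complements, and those of slopes $0$ and $1$ have traces $z$ and $xy-z$. Let
$T_s$ be the trace of the loop of slope $s$.

\begin{lem}\label{lem:trace}
If $s$ has odd denominator then $T_s=W_{2s}$. Otherwise $T_s=2-W_{2s}^2$. Here
$2s$ is twice the rational number $s$.
\end{lem}

\begin{proof}
The formulas hold at $\infty,0,1$. The boundary traces are $x,x,y,y$. So for a
Farey edge $\{s,s'\}$ the trace relations of the four-holed sphere \cite{Go}
say that $T_{s+s'}+T_{s-s'}+T_sT_{s'}$ equals $x^2+y^2$ if both denominators
are odd, and $2xy$ otherwise. It suffices to check that the claimed values obey
these relations.

In the first case the doubles of $s\pm s'$ span an odd edge with $2s$ and $2s'$
on its two sides, and the relation is the second equation of \eqref{eq:vieta}.
In the second case let $s$ have even denominator. Then $t=2s$ is odd, $t'=2s'$
is an even neighbor of $t$, and the doubles of $s'\pm s$ are the vectors
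$t'+t+t$ and $t'-t-t$. By \eqref{eq:rec} the values there add up to
$(W_t^2-2)W_{t'}+2xy$, as required.
\end{proof}

From now on $r=2q/p$. This is an odd slope in $(0,1)$ with numerator $q\ge3$
and denominator $p/2$. By Lemma \ref{lem:trace}, $W_r=0$ on $X_0$. Hence $X_0$
is the zero set of an irreducible factor $f$ of the polynomial $W_r/W_1$.
Consider the involutions
\[
\tau_\eps(x,y,z)=(\eps y,\eps x,z),\qquad \sigma(x,y,z)=(-x,-y,z).
\]
With the identity they form a Klein four-group $G$, whose ring of invariants is
$\C[P_+,P_-,z]$.

\begin{lem}\label{lem:dihedral}
After scaling, $f$ is monic in $z$ and lies in $\C[P_+,P_-,z]$. The roots of
$f(0,0,z)$ are simple and lie in $(-2,2)$.
\end{lem}

\begin{proof}
By induction on \eqref{eq:rec}, for $t\in[0,1]$ the function $W_t$ is
asymptotic as $z\to\infty$ to a nonzero constant times $z^l$, where $l$ is the
denominator of $t$. So $W_r/W_1$ and its factors are monic in $z$ up to
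scalars. If $x=y=0$, $z=2\cos\theta$ and $W_1=2\sin\theta$, then
\eqref{eq:rec} gives
\begin{equation}\label{eq:cos}
W_{i/l}=2\cos(l\theta-i\pi/2).
\end{equation}
Thus $W_r/W_1=\pm\sin(p\theta/2)/\sin\theta$, which has simple roots in
$(-2,2)$. A point of $X_0$ with $x=y=0$ is therefore a smooth point of the
$G$-invariant surface $W_r/W_1=0$. It is fixed by $G$, so $G$ preserves $X_0$
and hence the monic polynomial $f$.
\end{proof}

Let $d=\deg_zf$. We call the $d$ points of $X_0$ with $x=y=0$ the
\emph{dihedral points}. Call a Farey edge \emph{separating} if $\infty$ and $r$
lie strictly on opposite sides of it.

\begin{lem}\label{lem:nonconstant}
If $t$ is an end of a separating edge, then $W_t$ is not constant on $X_0$.
\end{lem}

\begin{proof}
Suppose it is. Evaluating \eqref{eq:cos} at a dihedral point shows that the
loop $\gamma$ of slope $t/2$ has constant trace in $[-2,2]$. The holonomy is
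discrete, faithful and torsion free, so $\gamma$ is trivial or peripheral.
Since its trace is constant, $\gamma$ is trivial. A lift of $\gamma$ to the
double branched cover, the lens space $L(p,q)$, represents the denominator of
$t/2$ in $H_1=\mathbb Z/p$. But $t$ has smaller denominator than $r$, so the
denominator of $t/2$ lies strictly between $0$ and $p$.
\end{proof}

\begin{lem}\label{lem:growth}
Evaluate the $W_t$ in a field with a non-archimedean absolute value. Let $t$ be
odd and $t'$ an even neighbor of $t$, and suppose
\[
|W_t|>1,\qquad |W_{t'}|>1,\qquad |W_{t-t'}|<|W_tW_{t'}|,\qquad
|xy|<|W_t^2W_{t'}| .
\]
Then $|W_{it+jt'}|=|W_t|^i|W_{t'}|^j$ for all coprime $i,j\ge0$. In particular
none of these values is zero.
\end{lem}

\begin{proof}
For $i=j=1$ this is immediate from \eqref{eq:rec}. If $i+j\ge3$, the vector
$it+jt'$ is a sum of two neighbors in the cone spanned by $t,t'$ whose
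difference also lies in the cone. By induction their product strictly dominates
the value at their difference. The term $xy$ occurs only if $i$ is even. Then
$i\ge2$ and $j\ge1$, so the product dominates it too.
\end{proof}

\section{Algebraic geometry}\label{sec:ag}

\subsection{Involutions of ruled surfaces}

We need two standard results. First, a smooth projective ruled surface with an
action of a finite group has an equivariant birational morphism onto a del
Pezzo surface or onto a smooth surface with an equivariant $\PP^1$-fibration
\cite[Example 2.18]{KM}. Second, an involution of a smooth projective rational
surface with fixed curve $R$, possibly empty, has exactly $4+K\cdot R$ isolated
fixed points. This is the holomorphic Lefschetz formula \cite{AS}.

\begin{prop}\label{prop:fibration}
Let $G=\{1,\tau_+,\tau_-,\sigma\}$ act faithfully on a smooth projective ruled
surface $\tilde X$. For each $\eps$ let $B_\eps$ be a nonempty union of
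$\sigma$-invariant irreducible curves of positive genus, fixed pointwise by
$\tau_\eps$. Suppose that $B_+\cap B_-$ has at least five points, or that it
has four points and $\sigma$ fixes at least five points of one $B_\eps$.

Then there is a $\PP^1$-fibration $\tilde X\to C$ whose fibers are
$G$-invariant and which induces isomorphisms $B_\eps/\sigma\cong C$. Every other
$\sigma$-invariant irreducible curve fixed pointwise by $\tau_\eps$ lies in a
fiber.
\end{prop}

\begin{proof}
Apply the first result above. Curves of positive genus are not contracted, and
fixed loci of involutions are smooth. So each $B_\eps$ maps isomorphically onto
its image.

Suppose the target is del Pezzo. At a common point of the two images,
$\tau_+$ and $\tau_-$ act on the tangent plane as distinct commuting
reflections. So the point is an isolated fixed point of $\sigma$. Since $-K$ is
ample, $\sigma$ has at most four isolated fixed points, and if it has four then
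it fixes nothing else. This contradicts the hypothesis.

So there is an equivariant $\PP^1$-fibration $\tilde X\to C$. Every component
of $B_\eps$ dominates $C$, so $G$ acts trivially on $C$. On a general fiber
$\tau_\eps$ has two fixed points, and $\sigma$ exchanges them. Hence at most one
$\sigma$-invariant irreducible curve fixed by $\tau_\eps$ dominates $C$, and its
quotient by $\sigma$ has degree one over $C$.
\end{proof}

\subsection{Intersection numbers of sections}

\begin{prop}\label{prop:sections}
Let $Y\to C$ be a $\PP^1$-fibration of a smooth projective surface, with fiber
class $F$. Let $\Sigma_+,\Sigma_-$ be distinct sections with
$\Sigma_+\cdot\Sigma_-\ge J$. Then every nef divisor $N$ satisfies
\[
(J-2)\,F\cdot N\le(K_Y+\Sigma_++\Sigma_-)\cdot N .
\]
\end{prop}

\begin{proof}
Let $g$ be the genus of $C$. We claim that
\[
K_Y+\Sigma_++\Sigma_--(\Sigma_+\cdot\Sigma_-+2g-2)F
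\]
is numerically equivalent to an effective divisor. On a $\PP^1$-bundle this
class is orthogonal to $F$ and $\Sigma_+$, so it is zero. Blowing up a point
lying on none, one or both of the sections adds $E$, $0$ or $F-E$ respectively
to the pulled back class, where $E$ is the exceptional curve. As $Y$ is an
iterated blow-up of a $\PP^1$-bundle, the claim follows. Now intersect with $N$.
\end{proof}

\subsection{Genus of some curves in $\PP^1\times\PP^1$}

For $\ell\ge1$ and $\lambda=\pm1$ with $(\ell,\lambda)\ne(1,1)$, define a
rational function of $z=\zeta+\zeta^{-1}$ by
\[
R_{\ell,\lambda}(z)=\frac{\zeta^{\ell+1}-\lambda}{\zeta^{\ell}-\lambda\zeta}.
\]
We have $R_{1,-1}=z/2$, $R_{2,\lambda}=z+\lambda$, $R_{3,1}=z$ and
$R_{\ell+2,\lambda}=z-1/R_{\ell,\lambda}$. So
$\deg R_{\ell,1}=\lfloor\ell/2\rfloor$ and $\deg R_{\ell,-1}=\lceil\ell/2\rceil$,
and each $R_{\ell,\lambda}$ maps the upper and lower half-planes into
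themselves. Curves like the following are studied in \cite{MPL,PT}, where
smoothness is also reduced to a comparison of critical values.

\begin{prop}\label{prop:genus}
Let $R=R_{\ell,\lambda}$ and $\tilde R=R_{\ell',\lambda'}$ with
$(\ell,\lambda)\ne(\ell',\lambda')$. Each of the curves
$R(z)^{\pm1}=\tilde R(Z)$ in $\PP^1\times\PP^1$ is smooth and irreducible, of
genus $(\deg R-1)(\deg\tilde R-1)$.
\end{prop}

\begin{proof}
A smooth curve with both bidegrees positive is irreducible of the stated genus.
So it suffices to show that $R^{\pm1}$ and $\tilde R$ have no common critical
value. Since $R$ preserves the half-planes, its critical points and critical
values are finite and not real. The equation $R(z)=h$ reads
\begin{equation}\label{eq:crit}
\zeta^\ell=\lambda\,\frac{h\zeta-1}{h-\zeta}.
\end{equation}
Note that $(h\zeta-1)(h-\zeta)=\zeta(h^2+1-hz)$. Taking logarithmic derivatives
in $\zeta$, we find that at a critical point $\ell(h^2+1-hz)=h^2-1$. That is,
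$z=z_h(\ell)$, where
\[
z_h(s)=(1-s^{-1})h+(1+s^{-1})h^{-1}.
\]
The imaginary parts of $z$ and $h$ have the same sign, so $|h|>1$. The same is
true for $\tilde R$, which settles the case of $R^{-1}$.

Suppose $h$ is a critical value of both $R$ and $\tilde R$. Then $z_h(\ell)$ and
$z_h(\ell')$ lie in the same open half-plane, and so does $z_h(s)$ for $s$
between $\ell$ and $\ell'$. Write $z_h(s)=\zeta+\zeta^{-1}$ with $|\zeta|>1$ and
put
\[
\Phi(s)=s\log|\zeta|-\log\Bigl|\frac{h\zeta-1}{h-\zeta}\Bigr| .
\]
By the choice of $z_h(s)$ the right side is stationary in $\zeta$, so
$\Phi'(s)=\log|\zeta|>0$. But $\Phi(\ell)=\Phi(\ell')=0$ by \eqref{eq:crit}.
Hence $\ell=\ell'$, and then \eqref{eq:crit} gives $\lambda=\lambda'$.
\end{proof}

\section{Two-bridge links}\label{sec:main}

\subsection{Two degrees}

Let $S_i$ be the Chebyshev polynomials, with $S_{-1}=0$, $S_0=1$ and
$S_{i+1}=zS_i-S_{i-1}$. By \eqref{eq:rec}, $W_{1/i}=S_{i-1}(z)W_1$. Choose
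$a\ge1$ with $\frac1{a+1}<r<\frac1a$ and put $Z=W_{2/(2a+1)}$. The slope $r$ lies
strictly between $\frac2{2a+1}$ and one of $\frac1a,\frac1{a+1}$. Let $U$ be the
value at that slope and $V$ the value at the other. Thus $U=E(z)W_1$, where $E$
is $S_{a-1}$ or $S_a$. Put
\[
u=U^2,\qquad D_\eps=S_a-\eps S_{a-1},\qquad n=a+1+\deg E\ \ge2 .
\]
From \eqref{eq:vieta} we get
\begin{equation}\label{eq:coords}
\begin{gathered}
V=R_{2a+1,1}(z)^{\pm1}U,\qquad xy=z+Z-UV,\\
P_\eps=(z-2\eps)(Z-2\eps)-D_\eps^2\,u/E^2 .
\end{gathered}
\end{equation}
So $u,Z$ are affine coordinates on the $(P_+,P_-)$-plane over the field
$\C(z)$. The identity $S_a^2+S_{a-1}^2-zS_aS_{a-1}=1$ gives
$D_\eps^2=1+(z-2\eps)S_aS_{a-1}$. Also $D_\eps(-2\eps)=\pm(2a+1)$ and
$E(\pm2)\ne0$. Hence
\begin{equation}\label{eq:coprime}
z-2,\quad z+2,\quad D_+,\quad D_-,\quad E\qquad\text{are pairwise coprime.}
\end{equation}
Regard $f$ as an element of $\C(z)[u,Z]$. It is irreducible there, since $z$ is
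not constant on $X_0$. Define
\[
m_1=\deg_Zf,\qquad m_2=\deg_uf,\qquad m=m_1+m_2 .
\]
We will show that $X_0$ is ruled exactly when $m_2=0$.

\begin{lem}\label{lem:corner}
The monomial $u^{m_2}Z^{m_1}$ occurs in $f$. If $n=2$, then
$\C[P_+,P_-,z]=\C[z,Z,u]$, the total degree of $f$ in $(z,Z)$ is $m_1$, and
$d=2m+m_1$.
\end{lem}

\begin{proof}
Give $\C(z)(U,Z)$ a monomial absolute value, trivial on $\C(z)$, with arbitrary
$|U|,|Z|>1$. By \eqref{eq:coords} Lemma \ref{lem:growth} applies, so
$|W_r|=|U|^i|Z|^j$ with $i,j$ depending only on $r$. Hence the total degree of
$W_r^2$ in $(u,Z)$ is the sum of its degrees in $u$ and in $Z$. All three
degrees are additive, so every factor has the same property. This proves the
first claim.

If $n=2$ then $a=1$, $E=1$ and $V=zU$, and the two rings agree by
\eqref{eq:coords}. Lemma \ref{lem:growth} now also applies to monomial absolute
values with $|U|>1$ and $1<|z|<|Z|$. Letting $|U|\to1$ and $|z|\to|Z|$ shows
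that the total degree of $W_r^2$ in $(z,Z)$ equals its degree in $Z$. This
property also passes to factors. Finally, in $\C[x,y,z]$ the polynomials $u$ and
$Z$ have degrees $2$ and $3$ in $z$, so $d=2m_2+3m_1$.
\end{proof}

\begin{lem}\label{lem:m1}
$m_1\ge1$.
\end{lem}

\begin{proof}
Otherwise $u$ is algebraic over $\C(z)$ on $X_0$, so $xy$ is transcendental over
$K_0=\C(z,U)$. Let $Y_0=V$, $Y_1=Z,\ Y_2,\dots$ be the values at successive
neighbors of the slope of $U$. Then $Y_{i+1}=UY_i-Y_{i-1}$, with $xy$ added when
$i$ is even. For $i\ge1$ the element $Y_i\in K_0[xy]$ is linear in $xy$, and its
leading coefficient is a monic polynomial in $U$ of degree $i-1$. This is
nonzero by Lemma \ref{lem:nonconstant}. The slope $r$ either carries some $Y_i$
or lies between the slopes of $Y_i$ and $Y_{i+1}$, with $i\ge1$. Lemma
\ref{lem:growth}, for the absolute value given by the degree in $xy$, shows that
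$W_r\ne0$. This is a contradiction.
\end{proof}

\subsection{Conic bundles}

\begin{lem}\label{lem:conic}
If $m_2=0$ then $X_0$ is birational to $C\times\PP^1$, where $C$ has function
field $\C(z,Z)$.
\end{lem}

\begin{proof}
The subfield $K_0=\C(z,Z)$ of $\C(X_0)$ has transcendence degree one. By
\eqref{eq:coords},
\[
D_-^2(x-y)^2-D_+^2(x+y)^2\in K_0 .
\]
This element is nonzero. Otherwise $D_-(x-y)=\pm D_+(x+y)$ would hold on $X_0$
with one sign, and applying $\tau_+$ would give the other sign as well. So
$\C(X_0)=K_0(x,y)$ is the function field of a smooth conic over $K_0$, which is
rational over $K_0$ by Tsen's theorem.
\end{proof}

The odd edges cut the Farey tessellation into regions, each the union of the
triangles around one even slope. Let $e_1,\dots,e_N$ be the separating odd
edges, in order from $\infty$, and let $e_i$ lie between the regions of $t_i$
and $t_{i+1}$. Then $t_1=0$, $t_2=\frac2{2a+1}$, and $r$ is a neighbor of
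$t_{N+1}$. Put $Z_i=W_{t_i}$, so that $Z_1=z$ and $Z_2=Z$. Let $\pi_i$ be the
product of the values at the ends of $e_i$. By \eqref{eq:vieta},
\begin{equation}\label{eq:step}
Z_{i+1}-Z_{i-1}=\pi_i-\pi_{i-1}\qquad(2\le i\le N).
\end{equation}

\begin{lem}\label{lem:symmetric}
For each $i$, at most one neighbor of $t_i$ has value zero on $X_0$.

Suppose $2\le i\le N$ and $\pi_i=\pi_{i-1}$ on $X_0$. List the values at the
neighbors of $t_i$ in order as $A_l$, $l\in\mathbb Z$, with $A_0,A_1$ on
$e_{i-1}$ and $A_b,A_{b+1}$ on $e_i$, where $b\ge1$. Write
$Z_i=\zeta+\zeta^{-1}$. Then $A_l$ is proportional to
$\zeta^{b+1-l}-\lambda\zeta^l$ for a sign $\lambda$, and no $A_l$ is zero. In
particular $\lambda=-1$ if $b$ is odd.
\end{lem}

\begin{proof}
By Lemma \ref{lem:nonconstant}, $\zeta$ is not constant and the values around
$t_i$ are not all zero. By \eqref{eq:rec} they have the form
$A_l=\alpha\zeta^l+\beta\zeta^{-l}$, so at most one vanishes. Next,
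\[
A_bA_{b+1}-A_0A_1=(\zeta^{2b}-1)(\alpha^2\zeta-\beta^2\zeta^{-2b-1}),
\]
so $\pi_i=\pi_{i-1}$ gives $\beta=\pm\alpha\zeta^{b+1}$. This is the stated
form. It has a zero only if $b$ is odd and $\lambda=1$, and then at
$l=(b+1)/2$. That is excluded by Lemma \ref{lem:nonconstant}, because the edges
from $t_i$ to the slopes of $A_1,\dots,A_b$ are separating.
\end{proof}

\begin{prop}\label{prop:list}
If $m_2=0$ then $L$ is some $L[k,l]$ or $L[k,j,k]$. Conversely, for
$L=L[k,j,k]$ the surface $X_0$ is ruled over a curve of the genus stated in
Theorem \ref{thm:ruled}.
\end{prop}

\begin{proof}
Put $k=2a+1$, and use the unimodular coordinate $\xi$ on slopes $s$ of the bridge
sphere given by $1/s=k+1/\xi$. The slopes $\infty$, $t_1/2$ and $t_2/2$ are at
$\xi=-1/k$, $0$ and $\infty$. The halves of the neighbors of $t_2$ are at the
odd integers. So if $N=1$ then $L=L[k,l]$ with $l$ odd, and $|l|\ge3$ by
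hyperbolicity. If $N\ge2$ then $t_3/2$ is at a nonzero even integer $j$, and
$b=|j|/2$ for $i=2$. Let $\iota$ be the reflection of the Farey tessellation that
fixes $t_2$ and exchanges $e_1$ and $e_2$. It corresponds to $\xi\mapsto j-\xi$.
Hence $r=\iota(\infty)$ exactly when $p/q=k+1/(j+1/k)$.

Suppose $m_2=0$ and $N\ge2$. Then $U$ is transcendental over $K_0=\C(z,Z)$, and
we use the absolute value on $K_0(U)$ given by the degree. We claim that all
$Z_i$ lie in $K_0$ and that the values at all neighbors of $t_i$ lie in $K_0U$.
This holds for $i=1,2$. Assume it up to some $i$ with $2\le i\le N$. The values
on $e_i$ have degree exactly one by Lemma \ref{lem:nonconstant}, and $xy$ has
degree two. If $\pi_i\ne\pi_{i-1}$, then $Z_{i+1}$ has degree two by
\eqref{eq:step}. Since $r$ lies between $t_{i+1}$ and an end of $e_i$, Lemma
\ref{lem:growth} would give $W_r\ne0$. So $\pi_i=\pi_{i-1}$ and
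$Z_{i+1}=Z_{i-1}$, and the claim follows for $i+1$.

Thus Lemma \ref{lem:symmetric} applies at $t_2,\dots,t_N$. At $t_2$ it shows that
$\iota$ preserves the values on $e_1$ up to a common sign. As $Z_3=Z_1$, the
same is true of the values at all neighbors of $t_1$. Hence $\iota(\infty)$ is a
neighbor of $t_3$ with value zero. If $N\ge3$ this contradicts Lemma
\ref{lem:symmetric} at $t_3$. So $N=2$, and $r=\iota(\infty)$ because the zero is
unique. That is, $L=L[k,j,k]$.

Conversely let $p/q=k+1/(j+1/k)$. Then $k=2a+1$, $N=2$ and $r=\iota(\infty)$. We
use the extra symmetry of this link, as is done for double twist knots in
\cite{MPL}. The reflection $\xi\mapsto j-\xi$ is induced by an orientation
reversing homeomorphism of the bridge sphere that exchanges the slopes $\infty$
and $q/p$. This extends to an orientation preserving homeomorphism of $(S^3,L)$
exchanging the two tangles. The induced automorphism of the character variety
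fixes or exchanges $x$ and $y$, and so it fixes $\chi_0$ by Mostow rigidity. As
$x,y$ are local coordinates at $\chi_0$, it acts on $X_0$ as the identity or as
$\tau_+$. In both cases it preserves $z$. It also carries $Z_1=z$ to $Z_3$, so
$Z_3=Z_1$ on $X_0$.

By \eqref{eq:step} and Lemma \ref{lem:symmetric}, in which $A_0=V$ and $A_1=U$,
\[
R_{k,1}(z)^{\pm1}=V/U=R_{b,\lambda}(Z),
\]
with $\lambda=-1$ if $b$ is odd. So $m_2=0$. The two sides have degrees $(k-1)/2$
and $\lceil b/2\rceil=\lceil|j|/4\rceil$. Lemma \ref{lem:conic} and Proposition
\ref{prop:genus} finish the proof.
\end{proof}

\subsection{The fixed curves}

The involution $\tau_\eps$ fixes the curve $X_0\cap\{y=\eps x\}$. Its quotient by
$\sigma$ is a plane curve $f_\eps(w,z)=0$, where $w=x^2$. By Lemma
\ref{lem:dihedral} this curve is reduced, each of its components contains a
dihedral point, and $w$ has a simple zero at each dihedral point. In particular
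every component of $X_0\cap\{y=\eps x\}$ is $\sigma$-invariant. Put
$\eta=\eps w-z-2\eps$. On the plane $y=\eps x$ we have $\Delta=(z-2\eps)\eta$,
and therefore
\begin{equation}\label{eq:diag}
u=E^2(z-2\eps)\,\eta,\qquad Z-2\eps=D_\eps^2\,\eta .
\end{equation}
The two coefficients of $\eta$ have degrees $n-1$ and $n$, in an order that does
not depend on $\eps$.

\begin{lem}\label{lem:poles}
Let $|\cdot|$ be the absolute value at a point of the smooth projective model of
a component of $f_\eps=0$. Then $u$ and $Z$ do not both have a pole. Moreover:
\begin{enumerate}
\item[(a)] If $|z|\le1$ then $|u|,|Z|\le\max(1,|w|)$. If also $|w|>1$, then the
value of $z$ is a root of $(z-2\eps)ED_\eps$.
\item[(b)] If $|z|>1$ then $|\eta|\le|z|^{1-n}$ and $|w|=|z|$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|u|,|Z|>1$. By Lemma \ref{lem:growth} we contradict $W_r=0$ if we show
that $|V|<|UZ|$ and $|w|<|uZ|$.

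If $|z|\le1$, then $\max(|u|,|Z|)=|\eta|=|w|$ by \eqref{eq:coprime} and
\eqref{eq:diag}, while $|V|^2\le|\eta|$. Both inequalities follow. If $|z|>1$,
then $|u|$ and $|Z|$ are $|z|^{n-1}|\eta|$ and $|z|^n|\eta|$ in some order. The
larger exceeds $|z|$ and $|\eta|$, and hence $|w|$. Also, either $E=S_a$ and
$|V|<|U|$, or $E=S_{a-1}$ and $|V|=|zU|$ with $|Z|=|zu|$. Again both inequalities
follow.

So one of $u,Z$ is regular, and (a) and (b) can be read off from
\eqref{eq:diag}.
\end{proof}

Call a component of $X_0\cap\{y=\eps x\}$ a \emph{line} if $z$ is constant on
it. Let $v_\eps$ be the number of lines, and $v=v_++v_-$. Let $B_\eps$ be the
union of the other components. Each line contains one dihedral point, so
$B_\eps$ contains $d_\eps=d-v_\eps$ of them, and $d_\eps$ is the degree of $w$ on
$B_\eps/\sigma$.

\begin{lem}\label{lem:curves}
\begin{enumerate}
\item[(a)] On a line, $z$ is a root of $ED_\eps$. Hence $v_\eps\le n-1$.
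\item[(b)] The degree of $z$ on $B_\eps/\sigma$ is $m$, and $d_\eps\ge nm$. Every
component of $B_\eps$ has positive genus.
\item[(c)] Suppose $m_2\ge1$. On $B_+/\sigma$ the function $Z$ has a pole at which
$z=2$, and $u$ has a pole at which $D_+(z)=0$. On $B_-/\sigma$ neither $u$ nor
$Z$ has a pole at these values of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{lem:poles}(a), since $z\ne\pm2$ at a dihedral
point.

By Lemma \ref{lem:corner} and \eqref{eq:diag}, $f_\eps$ has degree $m$ in $w$,
with leading coefficient
\[
\pm c(z)\,(z-2\eps)^{m_2}D_\eps^{2m_1},
\]
where $c\in\C(z)$ does not depend on $\eps$. This is a polynomial for both
signs, so $c$ is a polynomial by \eqref{eq:coprime}. The degree in $w$ shows
that $z$ has degree $m$ on $B_\eps/\sigma$.

Now work on one component of $B_\eps/\sigma$. The function $\eta$ is nonzero at a
dihedral point. By Lemma \ref{lem:poles}(b) it has $\deg w-\deg z$ poles and at
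least $(n-1)\deg z$ zeros. So $\deg w\ge n\deg z\ge2$, and summing over
components gives $d_\eps\ge nm$. The double cover $x^2=w$ is branched at the
$\deg w$ zeros of $w$. If $\deg w=2$ then $\deg z=1$, and the cover is also
branched at the pole of $z$. With at least three branch points, it has positive
genus. This proves (b).

For (c), divide $f_+$ by the factors that define lines. These are simple, and
$z-2$ is not among them. The leading coefficient still vanishes at $2$ and at the
roots of $D_+$, so $w$ has poles on $B_+/\sigma$ over these values. By
\eqref{eq:coprime} and \eqref{eq:diag} they are poles of $Z$ and of $u$
respectively. The claim about $B_-$ follows from Lemma \ref{lem:poles}(a) and
\eqref{eq:coprime}.
\end{proof}

Let $J$ be the number of dihedral points on $B_+\cap B_-$. Then
\begin{equation}\label{eq:J}
J\ge d_\eps-v_{-\eps}\ge n(m-1)+1 .
\end{equation}

\begin{lem}\label{lem:count}
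Suppose $m_2\ge1$. Then either $J>2m$, or else $n=2$, $J=2m$ and
$m_1=v\in\{1,2\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:m1}, $m\ge2$. If $n\ge4$ then \eqref{eq:J} gives $J>2m$.

If $n=3$ then $E=z$ and $D_\eps=z-\eps$. If $z=0$ is a line for some sign, let
$\eps$ be that sign; otherwise take either. Among the dihedral points of
$B_\eps$, only one with $z=-\eps$ can lie on a line of the opposite sign. So
$J\ge3m-1>2m$.

If $n=2$, the only possible line of sign $\eps$ is $z=\eps$. By Lemma
\ref{lem:corner}, $J=d-v=2m+m_1-v$, so it remains to exclude $m_1=1$, $v=2$. On
the line of sign $\eps$ we have $(z,Z)=(\eps,2\eps)$ while $u$ takes all values,
by \eqref{eq:diag}. If $m_1=1$ then $f$ is affine-linear in $(z,Z)$, and
vanishing on both lines makes it a multiple of $Z-2z$. As $f$ is irreducible,
this gives $m_2=0$.
\end{proof}

\subsection{The remaining links}

\begin{prop}\label{prop:notruled}
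If $m_2\ge1$ then $X_0$ is not ruled.
\end{prop}

\begin{proof}
Suppose it is. Take a smooth projective $G$-equivariant model $\tilde X$ of
$X_0$ that agrees with $X_0$ near the dihedral points. By Lemma \ref{lem:count},
either $J\ge5$, or $J=4$, $v=1$ and $d=5$. In the latter case one $B_\eps$
contains five dihedral points. By Lemma \ref{lem:curves}(b), Proposition
\ref{prop:fibration} applies to the strict transforms of $B_\pm$. We obtain a
fibration $\tilde X\to C$ with $B_\eps/\sigma$ birational to $C$ and with the
lines contained in fibers.

Let $Y$ be the minimal resolution of $\tilde X/G$. It has a $\PP^1$-fibration
over $C$, with fiber class $F$, and the images $\Sigma_\pm$ of $B_\pm$ are
sections. Near the dihedral points $Y$ agrees with $X_0/G$, which is smooth there
with coordinates $P_+,P_-$. So the sections meet in at least $J$ points. When a
map is given by regular functions on $X_0/G$, we blow up $Y$ to make it a
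morphism. This does not affect those points.

For $g\in\C[P_+,P_-,z]$ let $g_\eps\in\C(C)$ be its restriction to
$\Sigma_\eps$. The key observation is that
\begin{equation}\label{eq:key}
g_+-g_-\ \text{ vanishes at $J$ distinct points of $C$.}
\end{equation}

\medskip
\noindent\emph{Case 1: $J>2m$.} The function $z_+-z_-$ has at most $2m$ poles.
So $z_+=z_-$ by \eqref{eq:key}, and we denote this function on $C$ by $z$ as
well. By Lemma \ref{lem:curves}(c),
\[
\Theta=(u_+-u_-)(Z_+-Z_-)
\]
is not identically zero. By \eqref{eq:key} it has at least $2J$ zeros.

We count its poles using Lemma \ref{lem:poles}. Where $z$ is finite, at most one
of $u_\eps,Z_\eps$ has a pole, of order at most that of $w_\eps$. The poles of
$w_\eps$ at such points have total order $d_\eps-m$. At a pole of $z$,
\eqref{eq:diag} shows that one factor of $\Theta$ is regular and the other has a
pole of order at most that of $z$. Hence
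\[
2J\le(d_+-m)+(d_--m)+m .
\]
On the other hand $2J\ge d_++d_--v$ by \eqref{eq:J}. Therefore
\begin{equation}\label{eq:small}
m\le v\le2n-2 .
\end{equation}

Let $H$ be a general fiber of $z\colon Y\to\PP^1$. It is the normalization of a
plane curve $f(P_+,P_-,z_0)=0$ of degree $m$. So $K_Y\cdot H\le m(m-3)$, and
$\Sigma_\eps\cdot H=m$. Proposition \ref{prop:sections} gives
\[
(J-2)\,F\cdot H\le m(m-1).
\]
The right side is less than $2(J-2)$. For $m=2$ this holds because $J\ge5$. For
$m\ge3$, \eqref{eq:small} and \eqref{eq:J} give
\[
m(m-1)\le2n(m-1)-2(m-1)<2n(m-1)-2\le2(J-2).
\]
So $z$ has degree at most one on a general fiber $F$. It takes the same value at
the two points $F\cap\Sigma_\pm$, so it is constant on $F$.

Thus $F$ is a component of the plane curve above. That curve meets the line
$P_+=0$ in $m$ distinct affine points, which are general points of $\Sigma_+$.
Since $F\cdot\Sigma_+=1$, the component $F$ has degree one. The property in
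Lemma \ref{lem:corner} passes to factors, so the linear equation of $F$ involves
only one of $u$ and $Z$. Hence $u$ or $Z$ is constant on general fibers, and is
algebraic over $\C(z)$. Then $m_1=0$ or $m_2=0$, a contradiction.

\medskip
\noindent\emph{Case 2: $n=2$, $J=2m$ and $m_1=v\in\{1,2\}$.} Now $z,Z,u$ are
coordinates on $\C^3/G$, and
\[
P_\eps=(z-2\eps)(Z-2\eps)-(z-\eps)^2u .
\]
Let $H$ be a general fiber of $u\colon Y\to\PP^1$. There is a line, it lies in a
fiber over $C$, and $u$ is not constant on it. So $u$ is not a function on $C$,
and $F\cdot H\ge1$.

By Lemma \ref{lem:corner}, $H$ is the normalization of a curve of degree
$m_1\le2$ in the $(z,Z)$-plane, so $K_Y\cdot H\le-2$. This curve meets the conic
$P_\eps=0$ in at most $2m_1$ points. If $v_\eps=1$, one of them is
$O_\eps=(\eps,2\eps)$, which comes from the line and not from $\Sigma_\eps$.
So $\Sigma_\eps\cdot H\le2m_1-v_\eps$, and Proposition \ref{prop:sections} gives
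\[
2m-2\le-2+4m_1-v=3m_1-2 .
\]
That is, $2m_2\le m_1$. Hence $m_1=v=2$, $m_2=1$ and $J=6$.

Write $f=g_1u+g_0$. Here $g_0,g_1\in\C[z,Z]$ are coprime, have degree at most
two and vanish at $O_+$ and $O_-$, and $Z^2$ occurs in $g_1$. The map
$(z,Z)\colon Y\to\PP^2$ is birational, and $X_0/G$ is isomorphic to the plane
over $g_1\ne0$. Consider
\[
Q_\eps=g_1P_\eps=(z-2\eps)(Z-2\eps)g_1+(z-\eps)^2g_0 .
\]
This is a quartic, since it contains $zZ^3$. It is coprime to $g_1$ and singular
at $O_\eps$. The curve $P_\eps=0$ on $X_0/G$ is reduced and consists of
$\Sigma_\eps$ and a line that maps to $O_\eps$. So $Q_\eps$ is irreducible and
defines the image of $\Sigma_\eps$.

Now let $H$ be the pullback of a line in $\PP^2$. Proposition
\ref{prop:sections} gives $4F\cdot H\le-3+4+4$, so $F\cdot H=1$. The fibers are
therefore the lines through a point $O$. As $\Sigma_\eps$ is a section, $O$ is a
triple point of $Q_\eps$. An irreducible quartic with a triple point has no other
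singular point. So $O_+=O=O_-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rational} and \ref{thm:ruled}]
If $X_0$ is ruled then $m_2=0$ by Proposition \ref{prop:notruled}, and $L$ is on
the list by Proposition \ref{prop:list}. The converse and the genus are given by
Proposition \ref{prop:list} for $L[k,j,k]$, and by \cite[Theorems 1.2 and
1.3]{PT} for $L[k,l]$, which is $J(k,-l)$ in the notation there. A surface that
is not ruled has nonnegative Kodaira dimension by Enriques' theorem. This proves
Theorem \ref{thm:ruled}.

The surface $C\times\PP^1$ is rational exactly when $C$ has genus zero. Since
$L[k,\pm3]$ and $L[3,\pm k]$ agree up to mirror image, the genus zero cases are
those listed in Theorem \ref{thm:rational}.
\end{proof}

\section{Twisted Whitehead links}\label{sec:twisted}

We use standard facts on elliptic surfaces \cite[Chapter I]{FM}. A relatively
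minimal genus one fibration over $\PP^1$ has the same holomorphic Euler
characteristic $\chi$ as its Jacobian. If $\chi>0$ its irregularity is zero. If
its multiple fibers have multiplicities $\nu_i$, its canonical class is
numerically $\bigl(\chi-2+\sum(1-1/\nu_i)\bigr)F$.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Here $r=(2e-1)/2e$ is a neighbor of the slope $1$, and $U=W_1$. In this proof
the Chebyshev polynomials are evaluated at $U$, and $T=S_e-S_{e-2}$. Running
\eqref{eq:rec} along the slopes $(i-1)/i$ gives
\[
W_r=zS_{2e-1}+xy\,(S_1+S_3+\dots+S_{2e-3})=S_{e-1}\,(zT+xyS_{e-2}),
\]
which is a form of Tran's equation \cite{Tr}. Since $U$ is not constant on $X_0$,
we have $z=-xyS_{e-2}/T$ there. The ratio $S_{e-2}/T$ is a function of $u$, so
$\C(X_0)=\C(u,x,y)$. Substitute this into $u=\Delta$ and use
$(u-4)S_eS_{e-2}=T^2-u$. With $c=4-u$ and $\delta=u/T^2$ we obtain the two
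equivalent equations
\begin{equation}\label{eq:elliptic}
x^2+y^2+\frac{S_eS_{e-2}}{T^2}\,x^2y^2=c,\qquad
(x^2-c)(y^2-c)=\delta\,x^2y^2 .
\end{equation}
Over $\C(u)$ this is a curve of genus one, birational to
$\omega^2=\frac{1-\delta}{c}x^4-(2-\delta)x^2+c$.

Write $\delta=g/h^2$, where $g=u$ for even $e$ and $g=1$ for odd $e$. Then
$h\in\C[u]$ is coprime to $g$ and has degree $\lfloor e/2\rfloor$. The Jacobian
of $\omega^2=\alpha x^4+\beta x^2+\gamma$ is
$Y^2=X(X^2-2\beta X+\beta^2-4\alpha\gamma)$. After scaling by $h$, ours is
\[
Y^2=X\bigl(X^2+2(2h^2-g)X+g^2\bigr).
\]
The coefficients $2h^2-g$ and $g^2$ have no common zero. The first has degree
exactly $2\deg h$ and the second has degree less than $4\deg h$. So the equation
is minimal at every point of $\PP^1$, and $\chi=\deg h=\lfloor e/2\rfloor$.

A fiber is multiple exactly when the curve has no point over the corresponding
completion of $\C(u)$. At a finite $u\ne4$ the point $(0,\sqrt c)$ is such a
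point. At $u=4$ we have $T^2=4$, so the first equation of \eqref{eq:elliptic}
reduces to a curve with smooth points, and these lift by Hensel's lemma. At
$u=\infty$ the function $c$ has odd valuation. So $x^2-c\ne0$ and
$|x^2-c|\ge|x^2|$, and likewise for $y$. As $|\delta|<1$, the second equation of
\eqref{eq:elliptic} has no solution. Points over a completion are Zariski dense
when they exist, so the fiber at infinity is multiple. Its multiplicity is $2$,
because $x=0$, $y^2=c$ is a bisection.

Thus the irregularity is zero, $p_g=\lfloor e/2\rfloor-1$, and
$K\equiv(\lfloor e/2\rfloor-\frac32)F$. For $e\ge4$ this is a positive multiple
of $F$, so the surface is minimal of Kodaira dimension one.
\end{proof}

\end{document}
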